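\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\z}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf FLUCTUATIONS OF A GROWTH MODEL IN AN ARBITRARY ENVIRONMENT}

\medskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent{\sc Short Title:} Growth in an arbitrary environment

\medskip
\noindent{\bf Abstract.}
We study the interface growth model of Gravner, Tracy and Widom, in which each site has its own
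update probability. We prove a Berry--Esseen theorem for the height that needs no regularity of
these probabilities. After explicit centering and division by an explicit scale $\si$, the height
is within $C/\si$, in Kolmogorov distance, of a member of one compact family of laws. The constant
is absolute and the rate is optimal. This identifies all limit laws as $\si\to\infty$, and gives
necessary and sufficient conditions for Tracy--Widom and for normal fluctuations. For i.i.d.\
probabilities we treat the two critical directions, which had been left open. At the border
between the pure and composite regimes, the quenched Tracy--Widom limit on the cube root scale
persists exactly when a third moment is finite. Regularly varying tails of index $\eta\in(2,3)$
give instead the exponent $1/\eta$, with limit laws that are neither Tracy--Widom nor normal.

\medskip
\noindent 2020 {\it Mathematics Subject Classification.} Primary 60K35. Secondary 60B20, 60K37, 82B44.

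\medskip
\noindent{\it Keywords:} growth model, random environment, critical fluctuations, Berry--Esseen
bound, Fredholm determinant, polynomial method.

\section{Introduction}

An interface that grows through an inhomogeneous medium fluctuates for two reasons. The joint
effect of many ordinary sites produces the Tracy--Widom law, while the pull of one exceptionally
fast site produces a normal law. Limit theorems usually assume that one of these mechanisms wins,
or that the fast sites are a small perturbation of a regular background. In this paper we analyze
an exactly solvable model without such assumptions.

The model is {\it oriented digital boiling} [GTW1], equivalent to the Sepp\"al\"ainen--Johansson
model ([Sep], [Joh1]). Its height function starts from $h_0(0)=0$ and $h_0=-\infty$ elsewhere, and
obeys $h_{t+1}(x)=\max\{h_t(x-1),h_t(x)+\ve_{x,t}\}$, with independent Bernoulli variables
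$\ve_{x,t}$ whose means depend only on $x$. We use its last passage description. Take an
$m\times n$ matrix of independent Bernoulli entries, with mean $p_j$ in column $j$. Let $H=H(m,n)$
be the largest number of 1's in a sequence with strictly increasing row indices and nondecreasing
column indices. Then $h_t(x)$ is distributed as $H(t-x,x+1)$. The law of $H$ is symmetric in the
$p_j$ [GTW1], so we always list them as $p_1\ge\dots\ge p_n$.

Gravner, Tracy and Widom ([GTW2], [GTW3]) took the $p_j$ to be the first $n=\lfloor\alpha m\rfloor$
terms of an i.i.d.\ sequence, whose distribution $F$ has right edge $b\in(0,1)$. Write
$\av{\,\cdot\,}$ for the average over $p$ with law $F$, and put $r=p/(1-p)$ and
\[
\alpha_c=\av{r}^{-1},\qquad \alpha_c'=\av{\frac{p(1-p)}{(b-p)^2}}^{-1}.
\]
They computed $c=\lim H/m$, which equals $b+\alpha(1-b)\av{p/(b-p)}$ for $\alpha\le\alpha_c'$,
and found three regimes.
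\begin{itemize}
\item[--] {\it Pure regime}, $\alpha_c'<\alpha<\alpha_c$ [GTW2, Theorems 2 and 3]. Given the
environment (the {\it quenched} problem), the fluctuations have order $m^{1/3}$ and follow the
Tracy--Widom law $F_2$ of [TW]. Averaged over the environment (the {\it annealed} problem), they
have order $m^{1/2}$ and are normal.
\item[--] {\it Composite regime}, $\alpha<\alpha_c'$ [GTW3]. Under three conditions on the tail of
$F$ at $b$, the quenched fluctuations are normal and the annealed ones are those of $p_1$.
\item[--] {\it Deterministic regime}, $\alpha>\alpha_c$ [GTW2]. Here $H=m$ for all large $m$.
\end{itemize}
Both critical values were left open in [GTW2], and the case $\alpha=\alpha_c'$ is raised again as
a problem in [GTW3].

Our main result concerns an arbitrary deterministic environment. Let $p_j\in[0,1)$ and
$r_j=p_j/(1-p_j)$, and assume only that
\begin{equation}\label{hyp}
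0<\sum_{j=1}^n r_j<m,
\end{equation}
which is the finite form of $\alpha<\alpha_c$. The strictly convex function
\[
\cG(y)=my+(1-y)\sum_j\frac{p_j}{y-p_j},\qquad\text{with}\qquad
\cG'(y)=m-\sum_j\frac{p_j(1-p_j)}{(y-p_j)^2},
\]
then has a unique minimum point $a$ in $(p_1,1)$. Define
\begin{equation}\label{par}
G=\cG(a),\qquad \si^3=a^2(1-a)^2\sum_j\frac{p_j(1-p_j)}{(a-p_j)^3},\qquad
\theta_j=\frac{(1-a)p_j}{\si\,(a-p_j)}.
\end{equation}
Padded with zeros, $\theta$ belongs (see Section 3) to
\[
\Theta=\Big\{\theta_1\ge\theta_2\ge\dots\ge0:\ \sum\theta_j^3\le1\Big\},
\]
which is compact under coordinatewise convergence. For $\theta\in\Theta$ let
$\gamma=1-\sum\theta_j^3$ and
\[
E_\theta(\z)=e^{-\gamma\z^3/3}\prod_j(1-\theta_j\z)\,e^{\theta_j\z+\theta_j^2\z^2/2}.
\]
Let $\Gamma_+$ be the boundary of $\{|\arg\om|\le\pi/5,\ \Re\om\ge1/2\}$ and $\Gamma_-$ the
boundary of $\{|\arg\z|\ge3\pi/5,\ \Re\z\le-1/2\}$, both oriented upward. Our limit laws are the
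Fredholm determinants
\begin{equation}\label{law}
\cF_\theta(s)=\det(I-K_\theta)_{L^2(s,\infty)},\qquad
K_\theta(x,y)=\frac1{(2\pi i)^2}\int_{\Gamma_-}\!d\z\int_{\Gamma_+}\!d\om\,
\frac{E_\theta(\z)}{E_\theta(\om)}\,\frac{e^{y\z-x\om}}{\om-\z}.
\end{equation}
We show that they are continuous distribution functions with uniformly exponential tails. For
$\theta=0$ the kernel is the Airy kernel, so $\cF_0=F_2$. For $\theta=(1,0,0,\dots)$ the law is
$N(-2,1)$.

\begin{theorem}
There are absolute constants $C,\kappa>0$ such that, for all $m,n$ and $p_1,\dots,p_n$ which
satisfy \eqref{hyp} and have $\si\ge1$,
\begin{equation}\label{BE}
\frac\kappa\si\le\sup_{s\in\mathbb R}\big|P(H\le G+\si s)-\cF_\theta(s)\big|\le\frac C\si .
\end{equation}
Moreover, for every $\theta\in\Theta$,
\begin{equation}\label{BE2}
\sup_{s\in\mathbb R}|\cF_\theta(s)-F_2(s)|\le C\sum_j\theta_j^4 .
\end{equation}
\end{theorem}

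The next theorem is the analogue of the Lindeberg--Feller criterion. By a limit law of $H$ we mean
a nondegenerate weak limit under any centering and positive scaling.

\begin{theorem}
Consider any sequence of parameters satisfying \eqref{hyp} along which $\si\to\infty$. Every limit
law of $H$ is, up to location and scale, one of the $\cF_\theta$, and each $\cF_\theta$ arises from
some such sequence. Furthermore, $H$ has limit law $F_2$ if and only if $\theta_1\to0$, and it has a
normal limit law if and only if $\theta_1\to1$.
\end{theorem}

We return to the i.i.d.\ environment, where $G$, $\si$ and $\theta$ are random. (Our $G$ is the
centering $c_nm$ of [GTW2].) For {\it every} $F$ with $0<b<1$ and {\it every} $\alpha<\alpha_c$,
Theorem 1 gives
\begin{equation}\label{quenched}
\sup_s\big|P(H\le G+\si s\mid p_1,\dots,p_n)-\cF_\theta(s)\big|=O(m^{-1/3})\qquad\text{almost surely.}
\end{equation}
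In the pure regime $\sum\theta_j^4=O(m^{-1/3})$, so we recover Theorem 3 of [GTW2], now with a rate.
In the composite regime no tail condition is needed, and the mean of $N(-2,1)$ accounts for the
shift by two standard deviations found in [GTW3].

By \eqref{quenched}, the quenched problem at $\alpha=\alpha_c'$ reduces to finding $\si$ and
$\theta$. Let
\[
V(t)=P(b-p\le t),\qquad U(t)=\av{(b-p)^{-2}1_{\{b-p\le t\}}}.
\]
We say that $F$ {\it has index} $\eta$ if $V$ is regularly varying at $0$ with index $\eta$. In that
case we choose $t_n$ with $nV(t_n)\to1$, so that $t_n=n^{-1/\eta+o(1)}$. Note that $\alpha_c'>0$
forces $\eta\ge2$. Let $\xi_1<\xi_2<\cdots$ be a Poisson process on $(0,\infty)$ with intensity
$\eta y^{\eta-1}dy$. For $2<\eta<3$, let $X$ be the unique solution in $(-\xi_1,\infty)$ of
\begin{equation}\label{X}
\sum_j\big(\xi_j^{-2}-(\xi_j+X)^{-2}\big)=Y,\qquad
Y=\lim_{T\to\infty}\Big(\sum_{\xi_j\le T}\xi_j^{-2}-\frac{\eta\,T^{\eta-2}}{\eta-2}\Big),
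\end{equation}
and set $\Sigma^3=\sum_j(\xi_j+X)^{-3}$ and $\theta_j^*=\Sigma^{-1}(\xi_j+X)^{-1}$.

\begin{theorem}
Assume that $0<b<1$ and $\alpha=\alpha_c'>0$, and let $m\to\infty$.
\begin{itemize}
\item[(a)] If $\av{(b-p)^{-3}}<\infty$, then almost surely $\theta_1\to0$ and
$\si^3/n\to b^2(1-b)^2\av{p(1-p)(b-p)^{-3}}$. Otherwise $\si^3/n\to\infty$ almost surely.
\item[(b)] If $F$ has index $3$, then $\theta_1\to0$ in probability.
\item[(c)] If $F$ has index $\eta\in(2,3)$, then $(t_n\si,\theta)\convd(b(1-b)\Sigma,\theta^*)$.
\item[(d)] If $F$ has index $2$, then $\theta_1\to1$ and $\si/\sqrt{nU(t_n)}\to b(1-b)$ in
probability.
\end{itemize}
\end{theorem}

Thus Theorem 3 of [GTW2] extends to $\alpha=\alpha_c'$ if and only if $\av{(b-p)^{-3}}<\infty$.
In case (c) the fluctuation exponent is $1/\eta$, which can be any number in $(1/3,1/2)$. The
quenched law then converges in distribution to $\cF_{\theta^*}$. Since $0<\theta_1^*<1$, this law is
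almost surely neither Tracy--Widom nor normal (Lemma \ref{types}).

Our last theorem treats the annealed problem. We write $\lambda_k$ for the largest eigenvalue of a
$k\times k$ GUE matrix $M$, with density proportional to $e^{-\operatorname{tr}M^2/2}$.

\begin{theorem}
Assume that $0<b<1$, and let $m\to\infty$.
\begin{itemize}
\item[(a)] If $0<\alpha<\alpha_c'$, then $\dfrac{cm-H}{m(b-p_1)}\to1-\dfrac{\alpha}{\alpha_c'}$ in
probability.
\item[(b)] Let $\alpha=\alpha_c'>0$ and $\tau^2=\Var\big((1-b)p/(b-p)\big)$. If
$\av{(b-p)^{-8/3}}<\infty$, or if $F$ has index $\eta>2$, then $(H-cm)/(\tau\sqrt n)\convd N(0,1)$.
If $F$ has index $2$, then
\[
H=cm+\tau\sqrt n\,Z_m-(1+o_P(1))\,b(1-b)\,n\,U(t_n)\,(b-p_1),\qquad Z_m\convd N(0,1).
\]
\item[(c)] If $\alpha=\alpha_c$, then for each $k\ge1$
\[
P(H\le m-k)\to P\Big(\lambda_k\le Z\sqrt{\Var(r)/\av{r+r^2}}\Big),
\]
where $Z$ is standard normal and independent of $\lambda_k$.
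\end{itemize}
\end{theorem}

Parts (a) and (c) hold for every $F$. The normal limit in (b) does require a hypothesis. If
$V(t)\sim t^2\log^{-\nu}(1/t)$ with $\nu>1$, the last term in (b) has order
$\sqrt n\,\log^{1-\nu/2}n$, so it dominates when $\nu<2$.

Several of the laws \eqref{law} are known. When $\gamma>0$, finitely many nonzero $\theta_j$ give,
up to an affine change, laws of Baik, Ben Arous and P\'ech\'e ([BBP], see also [BP]). Summable
$\theta_j$ give kernels of the kind constructed by Dimitrov [Dim]. Kernels containing infinite
canonical products also appear in [Joh3] and [AL]. In Theorem 3(c), however, $\gamma=0$ and
$\theta_j^*$ has order $j^{-1/\eta}$, so even the squares are not summable. Tracy--Widom limits for
general parameters, with the saddle point kept away from the poles, are known in related models
([Ona], [CP], [LS], [Emr]). A rate of convergence to $F_2$ on half-lines $s\ge s_0$ was obtained for
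white Wishart matrices in [ElK]. The homogeneous case of Theorem 4(c) is the critical regime of
[GTW1]. Rahman [Rah] expressed that limit through $\lambda_k$ and extended it to a process, for
$p=1/2$.

The proof of Theorem 1 starts from the determinant formula of [GTW1] and [GTW2], and has two parts.
In Section 3 we find contours that work for all environments at once. This would give the error
$e^{C(1+s^8)}/\si$, which is useless in the lower tail. In Section 4 we remove the dependence on $s$
by extrapolating from perturbed determinants that are themselves probabilities. Playing such an
a priori bound against Markov's inequality for polynomials is an idea we borrow from the work of
Chen, Garza-Vargas, Tropp and van Handel on strong convergence [CGTV].

\section{Determinants and the limit laws}

In Sections 2--4, $C$ and $\kappa$ denote positive absolute constants which may change from line to
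line. For finite complex measures $\nu=(\nu_-,\nu_+)$ on $\mathbb C$ whose supports are at positive
distance, set
\begin{equation}\label{D}
D(\nu)=1+\sum_{N\ge1}(-1)^ND_N,\qquad
D_N=\frac1{N!^2}\int\Big(\det\Big[\frac1{\om_i-\z_j}\Big]_{i,j=1}^N\Big)^2
\prod_{i=1}^N\nu_-(d\z_i)\,\nu_+(d\om_i).
\end{equation}
A function $f$ on a pair of contours defines $\nu_-=f(\z)\,d\z/2\pi i$ on the first and
$\nu_+=f(\om)^{-1}d\om/2\pi i$ on the second. When the contours are $\Gamma_-$ and $\Gamma_+$ we
write $D[f]$ for $D(\nu)$.

If we integrate out the real variables in the $N$th term of the Fredholm series of \eqref{law}, we
obtain the integrand $\prod_i(\om_i-\z_i)^{-1}\det[(\om_i-\z_j)^{-1}]$. Symmetrization in the $\z_i$
turns this term into $D_N$ for $f=e^{s\z}E_\theta$. Thus $\cF_\theta(s)=D[e^{s\z}E_\theta]$.
Absolute convergence follows from \eqref{gauss} below.

\begin{lemma}\label{growth}
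Let $R\ge2$. Let $A_-,A_+$ be closed sets at distance at least $1/2$, such that $\Re\z\le-1/2$ on
$A_-$ and $\Re\om\ge1/2$ on $A_+\cap\{|\om|\le R\}$. Suppose that $\nu_\pm$ are carried by $A_\pm$
and that
\begin{equation}\label{adm}
\|\nu_\pm\|\le e^R,\qquad |\nu_+|(\{|\om|>R\})\le e^{-R}.
\end{equation}
Then $|D(\nu)|\le e^{CR^4}$. If $\nu'_\pm$ are also carried by $A_\pm$ and
$\|\nu_\pm'-\nu_\pm\|\le\ve\le e^{-R}$, then $|D(\nu')-D(\nu)|\le\ve\, e^{CR^4}$.
\end{lemma}

\begin{proof}
Suppose that exactly $k$ of the $\om_i$ have modulus at most $R$. View the Cauchy determinant as a
function of the corresponding $k$ variables $z_i=(\om_i-1)/(\om_i+1)$. It is analytic in the unit
polydisc, and bounded there by $(4N)^{N/2}$ by Hadamard's inequality. Being antisymmetric, it
vanishes at the origin to order at least $k(k-1)/2$. At our points
$|z_i|^2\le1-2/(R+1)^2\le e^{-1/(2R^2)}$. By the Schwarz lemma, the squared determinant is at most
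$(4N)^Ne^{-k(k-1)/(4R^2)}$ in modulus. Hence
\[
|D_N|\le\frac{(4N)^N}{N!^2}\sum_{k=0}^N\binom Nk e^{2kR-k(k-1)/(4R^2)}\le\frac{C^N}{N!}\,e^{CR^4}.
\]
This proves the first claim, and the proof still works if the bounds in \eqref{adm} are tripled. So
the entire function $z\mapsto D(\nu+z(\nu'-\nu))$ is bounded by $e^{CR^4}$ for $|z|\le2e^{-R}/\ve$.
The Schwarz lemma gives the second claim.
\end{proof}

For a finite positive measure $\rho$ on $[0,1]$ of mass at least $1$, let
$Q_\rho(\z)=\int(1-x\z)^{-1}\rho(dx)$. If $\arg\z=\vt\in(0,\pi)$, then each $(1-x\z)^{-1}$, and
hence $Q_\rho(\z)$, has argument in $[0,\pi-\vt]$. Since $|1-x\z|\le1+|\z|$, we get
\begin{equation}\label{Q}
\Re\Big(e^{i\phi}e^{-i(\pi-\vt)/2}Q_\rho(\z)\Big)\ge\frac{\sin(\vt/4)}{1+|\z|}
\qquad\text{for }|\phi|\le\vt/4 .
\end{equation}
The directions of $\Gamma_\pm$ were chosen so that
\begin{equation}\label{angles}
-e^{3i\vt}=e^{-i(\pi-\vt)/2}\ \text{ for }\vt=\pi/5,\qquad
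-e^{3i\vt}=-e^{-i(\pi-\vt)/2}\ \text{ for }\vt=3\pi/5 .
\end{equation}

We need a slightly larger family than the $E_\theta$. Let $\cE$ consist of the functions
\[
E(\z)=e^{t\z^2-\gamma\z^3/3}\prod_j(1-\theta_j\z)\,e^{\theta_j\z+\theta_j^2\z^2/2}
\]
with $t\in[-t_0,t_0]$, $\gamma\ge0$, $1\ge\theta_1\ge\theta_2\ge\dots\ge0$ and
$1\le\gamma+\sum\theta_j^3\le2$. Here $t_0<1/4$ is a small absolute constant. We have
\begin{equation}\label{logE}
E'(\z)/E(\z)=2t\z-\z^2Q_\rho(\z),\qquad \rho=\gamma\delta_0+\sum_j\theta_j^3\delta_{\theta_j}.
\end{equation}
Integrate this along the rays, using \eqref{Q} and \eqref{angles}. For the vertical segments of
$\Gamma_\pm$, use that $|Q_\rho|\le4$ when $\Re\z\le1/2$. If $t_0$ is small enough, we find that for
all $E\in\cE$
\begin{equation}\label{gauss}
|E(\z)|^{\mp1}\le Ce^{-\kappa|\z|^2}\qquad\text{on }\Gamma_\pm .
\end{equation}
Give $\cE$ the topology of convergence of $t$, of $\gamma+\sum\theta_j^3$, and of each $\theta_j$.
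Then $\cE$ is compact. Convergence in $\cE$ implies weak convergence of $\rho$, and hence pointwise
convergence of $E$ on $\Gamma_\pm$.

\begin{lemma}\label{tails}
The function $\cF_E(s)=D[e^{s\z}E]$ is continuous on $\cE\times\mathbb R$. For each $E$ it is a
distribution function, and $|\cF_E(s)-1_{\{s>0\}}|\le Ce^{-\kappa|s|}$.
\end{lemma}

\begin{proof}
Continuity of $\cF_E(s)$ and of each term $D_N=D_N(s)$ follows from \eqref{gauss}, Hadamard's
inequality and dominated convergence. For $s\ge0$ we have $\|\nu_\pm\|\le Ce^{-s/2}$, so
$|1-\cF_E(s)|\le Ce^{-s}$.

The eigenvalues of $\sqrt v\,M+\diag(y_1,\dots,y_k)$ form a determinantal process with kernel
\[
\frac1{(2\pi i)^2v}\oint dz\int dw\;e^{((w-y)^2-(z-x)^2)/2v}\,\frac1{w-z}\prod_j\frac{w-y_j}{z-y_j},
\]
where $z$ circles the $y_j$ counterclockwise and $w$ runs up a vertical line to the right of that
loop [Joh2, (5.2)]. Suppose that $\gamma=0$ and that exactly $k<\infty$ of the $\theta_j$ are
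nonzero. Take $v=2t+\sum\theta_j^2\ge1/2$ and $y_j=-v/\theta_j$, substitute $w=-v\z$ and $z=-v\om$,
and move the contours to $\Gamma_\pm$. We see that $\cF_E$ is the distribution function of the
largest eigenvalue of
\[
\sqrt v\,M-\diag\Big(v/\theta_j+\sum\nolimits_i\theta_i\Big),
\]
and that $D_N(s)$ is the mean of $\binom{\mathcal N}{N}$, where $\mathcal N$ counts the eigenvalues
above $s$. The largest eigenvalue is a convex function of a Gaussian vector, so $\cF_E$ is
log-concave by Pr\'ekopa's theorem [Pre]. The Cauchy--Schwarz inequality for $\mathcal N$ gives
\begin{equation}\label{CS}
D_1^2\le(1-\cF_E)(D_1+2D_2).
\end{equation}
Such $E$ are dense in $\cE$: replace $\gamma$ and a far tail of $\theta$ by many equal small entries.
So every $\cF_E$ is nondecreasing, $[0,1]$-valued and log-concave, and satisfies \eqref{CS}.

We claim that $\cF_E\not\equiv1$. Otherwise $D_1\equiv0$ by \eqref{CS}. Now $(2\pi i)^2D_1''(s)$ is
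the product of the entire functions $\int_{\Gamma_-}e^{s\z}E(\z)\,d\z$ and
$\int_{\Gamma_+}e^{-s\om}E(\om)^{-1}d\om$, so one of them vanishes identically. Suppose it is the
first. Taking the Laplace transform over $s>0$ shows that the Cauchy transform of $E$ along
$\Gamma_-$ vanishes to the right of $\Gamma_-$. It therefore equals $\pm E$ to the left, and $E$ is
bounded on $(-\infty,-1]$. But $\log E(-x)\ge tx^2+\int_0^xy^2(1+y)^{-1}dy\to\infty$ by
\eqref{logE}. If it is the second, the same argument shows that $1/E$ has no poles and is bounded on
$[1,\infty)$. But then $1/E(x)=e^{\gamma x^3/3-tx^2}$ with $\gamma\ge1$, which is unbounded. This
proves the claim.

By log-concavity, $\cF_E(s)\to0$ as $s\to-\infty$. By compactness there is an absolute $s_0>0$ with
\begin{equation}\label{s0}
\cF_E(-s_0)\le1/4,\qquad \cF_E(s_0)\ge1/2\qquad\text{for all }E\in\cE .
\end{equation}
Log-concavity now gives the uniform exponential bound on the lower tail.
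\end{proof}

\section{Steepest descent in an arbitrary environment}

Put $q=1-a$, $\mu_j=\si\theta_j=qp_j/(a-p_j)$ and $v_j=\mu_j(1+\mu_j)$. Then
$1+\mu_j=a(1-p_j)/(a-p_j)$ and $\mu_j+q=aq/(a-p_j)$. So $\cG'(a)=0$ and \eqref{par} become
\begin{equation}\label{ids}
\sum v_j=maq,\qquad G=ma+\sum\mu_j,\qquad \si^3=\sum v_j(\mu_j+q).
\end{equation}
In particular $\si^3\ge\sum\mu_j^3$, so $\theta\in\Theta$.

For $s\in\mathbb R$ we set
\begin{equation}\label{R}
R=\lceil C_1(1+s^2)\rceil,\qquad \chi(\z)=1_{\{|\z|\le R^3\}},\qquad f_0(\z)=e^{s\z}E_\theta(\z),
\end{equation}
where $C_1$ is a sufficiently large absolute constant. In this section $\si$ is large and
$|s|\le\si^{1/300}$, so that $R\le\si^{1/100}$. Let $h=\lfloor G+\si s\rfloor=G+\si s'$. By
\eqref{ids}, $G\ge\sum v_j\ge\si^3/(\si+1)$, so $h\ge0$.

We use the following formula ([GTW1, Section 2.2], [GTW2, Section 3]). Let
$\varphi(z)=z^{h-m}(z-1)^m\prod_j(1+r_jz)$. Then $P(H\le h)=\det(I-K_h)$ on
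$\ell^2(\{0,1,\dots\})$, where
\[
K_h(j,k)=\sum_{l\ge0}\ \oint\frac{w^{-j-l-2}}{\varphi(w)}\,\frac{dw}{2\pi i}\
\oint\varphi(z)\,z^{k+l}\,\frac{dz}{2\pi i}.
\]
Both contours wind once counterclockwise around $0$. The $w$-contour encloses $1$ and none of the
points $-1/r_j$.

Take a small circle for $z$, and sum the geometric series in the Fredholm expansion. After
symmetrization we obtain \eqref{D} for the function $\varphi$ on these two contours. That expression
is unchanged by an affine change of variable, and by multiplying the function by a constant.
Substitute $z=-(q/a)(1+u)$, where $u=\z/\si$ throughout this section. We find that $P(H\le h)$ is
given by \eqref{D} for
\[
f(\z)=(1+u)^{\si s'}\psi(\z),\qquad \psi(\z)=(1+u)^{G-m}(1+qu)^m\prod_j(1-\mu_ju).
\]
The $\z$-contour encloses $-\si$. The $\om$-contour encloses the $\z$-contour and $-\si/q$, but no
$1/\theta_j$. The function $f$ is rational and grows at infinity, so the $\om$-contour may be opened
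to infinity.

By \eqref{ids},
\[
\si(1+u)\frac{\psi'(\z)}{\psi(\z)}=\frac{maq\,u}{1+qu}-\sum_j\frac{v_ju}{1-\mu_ju}
=-\frac{u^2}{1+qu}\sum_j\frac{v_j(\mu_j+q)}{1-\mu_ju}.
\]
In other words, with the probability measure
$\tilde\rho=\si^{-3}\sum v_j(\mu_j+q)\delta_{\theta_j}$,
\begin{equation}\label{logpsi}
\frac{\psi'(\z)}{\psi(\z)}=-\frac{\z^2\,Q_{\tilde\rho}(\z)}{(1+u)(1+qu)}.
\end{equation}
Since \eqref{Q} holds for every measure, we can choose contours that depend on the environment only
through $\si$ and $q$. Fix a small absolute $\delta>0$, and let
$\Gamma^0_\pm=\Gamma_\pm\cap\{|\z|\le\delta\si\}$.

\begin{lemma}\label{contours}
On $\Gamma_\pm^0$ we have $|f(\z)|^{\mp1}\le Ce^{2|s||\z|-\kappa|\z|^2}$. The two contours for $f$
may be taken to be $\Gamma_-^0\cup\Gamma_-^1$ and $\Gamma_+^0\cup\Gamma_+^1$, where
\[
\int_{\Gamma^1_\pm}|f|^{\mp1}|d\z|\le e^{-\kappa\si^2}.
\]
Here $\Gamma_-^0\cup\Gamma_-^1$ lies in $\{|1+u|\le1,\ \Re\z\le-1/2\}$, and $\Gamma_+^1$ lies in
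$\{|1+u|\ge1+\delta/2\}$.
\end{lemma}

\begin{proof}
For $|u|\le\delta$ the denominator in \eqref{logpsi} is $1+O(\delta)$. So \eqref{Q} and
\eqref{angles} show that $\psi$ satisfies \eqref{gauss} on $\Gamma_\pm^0$, which gives the first
claim. The contours will be symmetric about the real axis, and we describe their upper halves.

The curve $\Gamma_-^1$ starts at $u=\delta e^{3\pi i/5}$ and runs counterclockwise along a circle
centered at $u=-1$ until it meets the real axis. On this circle $|1+xu|^2$ is an affine function of
$\Re u$ for each real $x$. Hence $\log|\psi|$ is a concave function of $\Re u$. At the starting
point, the derivative of $\log\psi$ with respect to the angle is
$-i\si\z^2Q_{\tilde\rho}(\z)/(1+qu)$. Its argument is within $O(\delta)$ of $[7\pi/10,11\pi/10]$, so
its real part is negative. By concavity $|\psi|$ decreases along the whole arc. Thus
$|f|\le Ce^{\si|s'|-\kappa\si^2}$ on an arc of length at most $\pi\si$, as required.

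The curve $\Gamma_+^1$ is the solution $u(t)$, $t\ge0$, in the upper half-plane of
\[
\dot u=(1+u)e^{i\beta},\qquad \beta=\frac\pi2-\frac{3\vt}2+\arg(1+qu),\qquad \vt=\arg u,
\qquad u(0)=\delta e^{\pi i/5}.
\]
In that half-plane $0<\arg(1+qu)<\arg(1+u)<\vt$. Whenever $\vt=\pi/5$ we have
$\arg(\dot u/u)=\arg(1+u)+\arg(1+qu)\in(0,2\pi/5)$, so $\dot\vt>0$. Therefore $\vt\ge\pi/5$ at all
times, and $\beta\le\pi/2-\vt/2\le2\pi/5$. Initially $\beta>0$, and at a point with $\beta=0$ we
would have
\[
\dot\beta=\frac32\,\frac{\Im u}{|u|^2}+\frac{q(1-q)\,\Im u}{|1+qu|^2}>0 .
\]
So $0<\beta\le2\pi/5$ at all times. It follows that $\arg(1+u)$ increases, and that $\log|1+u|$
increases at a rate between $\cos(2\pi/5)$ and $1$. In particular $|1+u|\ge1+\delta/2$ and
$|u|\ge\delta/2$. By the choice of $\beta$, the number $-\z^2e^{i\beta}/(1+qu)$ has argument
$-(\pi-\vt)/2$. So \eqref{logpsi} and \eqref{Q} give
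\begin{equation}\label{ascent}
\frac d{dt}\log|\psi|\ge\frac{\si^3|u|^2\sin(\pi/20)}{(1+|u|)(1+\si|u|)}\ge\kappa\si^2 .
\end{equation}

Suppose that the solution reached the real axis in finite time, necessarily at a point $u_*<-1$. If
$1+qu_*>0$, then $\beta\to-\pi$, which is impossible. If $1+qu_*=0$, then $\psi\to0$, contrary to
\eqref{ascent}. If $1+qu_*<0$, the vector field extends smoothly across the axis near $u_*$ and is
tangent to it, contrary to uniqueness of solutions. So the curve stays in the upper half-plane and
goes to infinity. The simple curve $\Gamma_+^0\cup\Gamma_+^1$ meets the real axis only at $\z=1/2$,
and so it separates the points $1/\theta_j\ge1$ from $-\si/q$ and from the $\z$-contour. Finally,
$|1+u|\le e^{1+t}$ and \eqref{ascent} yield
\[
\int_{\Gamma_+^1}|f|^{-1}|d\z|\le C\si\int_0^\infty e^{(1+t)(1+\si|s'|-\kappa\si^2)}\,dt,
\]
which gives the stated bound with a smaller $\kappa$.
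\end{proof}

\begin{lemma}\label{ratio}
For $|\z|\le\si/2$ we have $f=f_0e^g$, where $g$ is analytic, real on the real axis, $g(0)=0$, and
$|g(\z)|\le C(1+|s|)(1+|\z|)^4/\si$.
\end{lemma}

\begin{proof}
The factors $1-\theta_j\z$ cancel in $\psi/E_\theta$. So $\log(\psi/E_\theta)$ equals
$(G-m)\log(1+u)+m\log(1+qu)$ plus a cubic polynomial. It is $O(\z^4)$ at the origin, by \eqref{logE}
and \eqref{logpsi}. Therefore
\[
\log(\psi/E_\theta)=\sum_{k\ge4}\frac{(-1)^{k-1}}k\,(G-m+mq^k)\,u^k .
\]
By \eqref{ids}, $G-m+mq^k=-\sum\mu_j^2-(q+\dots+q^{k-2})\sum v_j$, which has modulus at most
$k\si^3$. So the series is bounded by $2|\z|^4/\si$. The rest of $g$ is $\si s'\log(1+u)-s\z$, and
$|s-s'|\le1/\si$.
\end{proof}

\begin{lemma}\label{local}
With this $g$, we have $\big|P(H\le h)-D[f_0e^{\chi g}]\big|\le e^{-R}/\si$.
\end{lemma}

\begin{proof}
If $C_1$ is large, then \eqref{gauss} and Lemma \ref{contours} show that Lemma \ref{growth} applies
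to $f$ on its contours, to $f_0e^{\chi g}$ on $\Gamma_\pm$, and to the restrictions of both to
$\Gamma_\pm^0$. Passing to these restrictions changes each determinant by at most
$e^{CR^4-\kappa\si^2}$. On $\Gamma_\pm^0$ the two functions differ only where $|\z|>R^3$. There we use
\[
|f^{\mp1}-f_0^{\mp1}|\le|g|\max\{|f|^{\mp1},|f_0|^{\mp1}\},
\]
whose integral is at most $e^{-\kappa R^6}/\si$. So the restricted determinants differ by at most
$e^{CR^4-\kappa R^6}/\si$.
\end{proof}

\section{Extrapolation and the proof of Theorem 1}

We first record a consequence of Markov's inequality, which says that a polynomial $P$ of degree at
most $d$ satisfies $\max_I|P'|\le2d^2|I|^{-1}\max_I|P|$ on any interval $I$. The passage from integer
points to an interval is classical [EZ].

\begin{lemma}\label{markov}
Let $d\ge1$ and $N\ge4d^2$ be integers, and let $B\ge e^{-d}$. Suppose that $\phi$ is entire,
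$|\phi(z)|\le e^d$ for $|z|\le10N$, and $|\phi(k)|\le B$ for $k=0,1,\dots,N$. Then
$|\phi(-1)|\le5B$ and $|\phi(1)-\phi(0)|\le9d^2B/N$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $\phi$ of degree $d$. Cauchy's estimates and $e^2<10$ give
$|\phi-P|\le B$ and $|\phi'-P'|\le dB/N$ for $|z|\le N$. Let $B'=\max_{[-1,N]}|P|$. On this interval
$|P'|\le2d^2B'/N\le B'/2$, and each point is within distance $1$ of $\{0,\dots,N\}$. So
$B'\le2B+B'/2$, that is, $B'\le4B$. Both claims follow.
\end{proof}

In the next lemma $\theta\in\Theta$ and $s\in\mathbb R$ are arbitrary, and we keep the notation
\eqref{R}. Write
\[
\Delta(g)=D[f_0e^{\chi g}]-1_{\{s>0\}},\qquad d=R^5 .
\]
If $|g|\le12$ for $|\z|\le R^3$, then $f_0e^{\chi g}$ satisfies \eqref{adm}, and
$|\Delta(g)|\le e^{d}$ by Lemma \ref{growth}.

\begin{lemma}\label{key}
Let $g$ be analytic for $|\z|\le R^{20}$ and real on the real axis, with $g(0)=0$ and $|g|\le\ve$ in
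that disc.
\begin{itemize}
\item[(i)] If $\ve\le1$, then $|\Delta(g)|\le Ce^{-\kappa|s|}$.
\item[(ii)] If $0<\ve\le R^{-11}$, then
$|D[f_0e^{\chi g}]-\cF_\theta(s)|\le C\ve R^{10}e^{-\kappa|s|}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We approximate $e^g$ by a ratio $P_1/P_0$ of polynomials with large positive zeros. Up to
normalization, multiplication by $P_1P_0^k$ with $k\ge0$ keeps us in the class $\cE$, where Lemma
\ref{tails} applies. We then extrapolate to $k=-1$.

Let $T_0$ be the monic Chebyshev polynomial of degree $d$ for $I=[0,R^{-9}]$. Write
$e^g=\sum e_k\z^k$, so that $e_0=1$ and the $e_k$ are real with $|e_k|\le e\,R^{-20k}$. By Markov's
inequality, the operator $(\partial P)(x)=(P(x)-P(0))/x$ has norm at most $2R^{19}$ on polynomials of
degree at most $d$, in the supremum norm on $I$. Hence the monic real polynomial
$T_1=\sum_{k=0}^de_k\partial^kT_0$ satisfies
\[
\max_I|T_1-T_0|\le e\sum_{k\ge1}(2/R)^k\,\max_I|T_0|<\max_I|T_0| .
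\]
So $T_1$ alternates in sign at the $d+1$ extremal points of $T_0$, and all its zeros lie in $I$.

Let $P_i(\z)=\z^dT_i(1/\z)=\prod_{l=1}^d(1-x_{i,l}\z)$, where $x_{i,l}\in I$. Comparing coefficients
shows that $P_1$ is the Taylor polynomial of degree $d$ of $P_0e^g$. Thus
$\tilde g=g+\log P_0-\log P_1$ vanishes at $0$ to order greater than $d$. It is bounded by $3d$ for
$|\z|\le R^9/2$. So for $|\z|\le R^3$
\[
|\tilde g(\z)|\le3d\,(2R^{-6})^{d}\le e^{-d}.
\]
Put
\[
W_i(\z)=\sum_{l=1}^d\Big(\log(1-x_{i,l}\z)+x_{i,l}\z+\tfrac12x_{i,l}^2\z^2\Big),\qquad N=R^{13}.
\]
For $|\z|\le R^3$ we have $|W_i|\le dR^{-18}=1/N$. If $g_1,g_2$ are the first two Taylor coefficients
of $g$, then $|g_1|,|g_2|\le R^{-20}$ and $g=g_1\z+g_2\z^2+W_1-W_0+\tilde g$. Consider the entire
function
\[
\phi(z)=\Delta\big(g_1\z+g_2\z^2+W_1+zW_0\big).
\]
It is bounded by $e^d$ for $|z|\le10N$. By Lemma \ref{growth},
$|\Delta(g)-\phi(-1)|\le e^{CR^4-d}\le e^{-R}$.

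Let $k\in\{0,\dots,N\}$. Then $f_0\exp(g_1\z+g_2\z^2+W_1+kW_0)$ extends to an entire function
$e^{(s+g_1)\z}E(\z)$. The parameters of $E$ are those of $E_\theta$ together with $t=g_2$, the
$x_{1,l}$, and $k$ copies of the $x_{0,l}$. The new cubes add up to at most $(N+1)dR^{-27}\le1$, so
$E\in\cE$. This entire function differs from the function that defines $\phi(k)$ only for
$|\z|>R^3$. There all the measures involved have mass at most $e^{-\kappa R^6}$, by \eqref{gauss}.
Lemmas \ref{growth} and \ref{tails} give
\[
|\phi(k)|\le|\cF_E(s+g_1)-1_{\{s>0\}}|+e^{-R}\le Ce^{-\kappa|s|}.
\]
By Lemma \ref{markov}, a bound of the same form holds for $\phi(-1)$. This proves (i).

(ii) Now let $\phi(z)=\Delta(zg)$ and $N=\lfloor1/\ve\rfloor\ge4d^2$. Again $|\phi|\le e^d$ for
$|z|\le10N$. By (i), $|\phi(k)|\le Ce^{-\kappa|s|}$ for $k=0,\dots,N$. Apply the second conclusion of
Lemma \ref{markov}.
\end{proof}

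\begin{proof}[Proof of Theorem 1]
For the upper bound in \eqref{BE} we may assume that $\si$ is large. Let $|s|\le\si^{1/300}$. The
function $g$ of Lemma \ref{ratio} satisfies the hypothesis of Lemma \ref{key}(ii) with
$\ve=R^{81}/\si$. Together with Lemma \ref{local}, this gives
\[
|P(H\le G+\si s)-\cF_\theta(s)|\le CR^{91}e^{-\kappa|s|}/\si\le C/\si .
\]
At $s=\pm\si^{1/300}$ both distribution functions are therefore within $C/\si$ of $1_{\{s>0\}}$, by
Lemma \ref{tails}. Monotonicity extends the bound to all $s$.

For the lower bound, the points at which $G+\si s$ is an integer cut $[-s_0,s_0]$ into at most
$2s_0\si+2$ intervals. In the interior of each, $P(H\le G+\si s)$ is constant. By \eqref{s0}, the
continuous function $\cF_\theta$ increases by at least $\kappa/\si$ on one of them.

For \eqref{BE2}, let $\ve=\sum\theta_j^4$, which we may assume to be small and positive. Take
$f_0=e^{s\z}E_0$ and $g=\log(E_\theta/E_0)=-\sum_j\sum_{k\ge4}(\theta_j\z)^k/k$. Then
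$|g|\le\ve|\z|^4$ for $|\z|\le\ve^{-1/4}/2$. Let $|s|\le\ve^{-1/300}$. Repeat the proof of Lemma
\ref{local}, with the contours cut at $|\z|=\ve^{-1/4}/2$ and with \eqref{gauss} in place of Lemma
\ref{contours}. The discarded mass is now at most $\exp(-\kappa\ve^{-1/2})$, and we get
$|\cF_\theta(s)-D[f_0e^{\chi g}]|\le\ve e^{-R}$. Lemma \ref{key}(ii) gives
$|D[f_0e^{\chi g}]-F_2(s)|\le C\ve R^{90}e^{-\kappa|s|}$. Monotonicity again covers the remaining $s$.
\end{proof}

\section{Identification of the limit laws}

\begin{lemma}\label{types}
Up to location and scale, $\cF_\theta$ equals $F_2$ only if $\theta_1=0$, and it is normal only if
$\theta_1=1$.
\end{lemma}

\begin{proof}
Since $\cF_0=F_2$ is not normal, we may assume that $\theta_1>0$. Let $k$ be the multiplicity of
$\theta_1$. We compute the upper tail of $\cF_\theta$. Constants may now depend on $\theta$.

Let $\Lambda(y)=\log E_\theta(-y)$. By \eqref{logE},
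\[
\Lambda'(y)=\int\frac{y^2\,\rho(dx)}{1+xy},\qquad
\Lambda''(y)=\int\frac{y(2+xy)\,\rho(dx)}{(1+xy)^2},\qquad
\Lambda'''(y)=\int\frac{2\,\rho(dx)}{(1+xy)^3}.
\]
For $y\ge1$ and real $t$ it follows that $y/2\le\Lambda'(y)\le y^2$, that
$1/2\le\Lambda''(y)\le2y$, and that $|\Lambda'''(y+it)|\le2\Lambda''(y)/y$. As $\Lambda''$
increases, $\Lambda(y)\le y\Lambda'(y)/2\le y^2\Lambda''(y)/2$. Applying $\log(1+x)\le x$ to each
factor of $E_\theta$, we also get
\begin{equation}\label{vert}
\Re\Lambda(y+it)\le\Lambda(y)-\Lambda''(y)t^2/2 .
\end{equation}
In particular $\Re\Lambda(y+it)\le-t^2/5$ for $1\le y\le|t|/3$.

Given large $s$, define $y$ by $\Lambda'(y)=s$. The last bound lets us replace $\Gamma_-$ by the line
$\Re\z=-y$. By \eqref{vert} and the bound on $\Lambda'''$, Laplace's method applies on this line.
Both $\|\nu_-\|$ and $y^2\int\z^{-2}\nu_-(d\z)$ are asymptotic to
$e^{\Lambda(y)-sy}/\sqrt{2\pi\Lambda''(y)}$. Moving the vertical part of $\Gamma_+$ just past the pole
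$1/\theta_1$ shows that, uniformly on the line,
\[
\int(\om-\z)^{-2}\,\nu_+(d\om)=(c_\theta+o(1))\,s^{k-1}e^{-s/\theta_1}\z^{-2},\qquad c_\theta\ne0 .
\]
This determines the order of $D_1$. The remaining terms sum to $O(\|\nu_-\|^2)$, which is negligible
because $sy-\Lambda(y)\ge sy/2\ge s^{3/2}/2$. Hence
\begin{equation}\label{uptail}
1-\cF_\theta(s)\asymp s^{k-1}y^{-2}\Lambda''(y)^{-1/2}\,e^{\Lambda(y)-sy-s/\theta_1},
\qquad s=\Lambda'(y)\to\infty .
\end{equation}

Let $J(y)=\sup_{s\ge0}\{(y+1/\theta_1)s+\log(1-\cF_\theta(s))\}$. Then, as $y\to\infty$,
\begin{equation}\label{J}
-\tfrac52\log y-O(1)\le J(y)-\Lambda(y)\le O(\log y).
\end{equation}
For the lower bound, take $s=\Lambda'(y)$ in \eqref{uptail}. For the upper bound, \eqref{uptail}
shows that the expression in braces is at most $sy-\Lambda^*(s)+k\log(2+s)+O(1)$, where $\Lambda^*$
is the Legendre transform of $\Lambda$. This is at most $\Lambda(y)+O(\log y)$ for $s\le y^3$. It is
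negative for $s>y^3$, since $\Lambda^*(s)\ge s^{3/2}/2$.

Recall that $1-F_2(s)\asymp s^{-3/2}e^{-4s^{3/2}/3}$ [TW], while the normal tail has order
$s^{-1}e^{-s^2/2}$. If $\cF_\theta$ is of either type, then $J(y)=P(y)-l\log y+O(1)$ for a polynomial
$P$. In the first case $P$ is cubic and $l=3$. In the second, $P$ is quadratic and $l=1$. By
\eqref{J},
\[
\Lambda(y)=\gamma y^3/3+\sum_j\big(\log(1+\theta_jy)-\theta_jy+\theta_j^2y^2/2\big)=P(y)+O(\log y).
\]
The sum has nonnegative terms and is $o(y^3)$. So it is $O(y^2)$, and Fatou's lemma gives
$\sum\theta_j^2<\infty$. Next, $\sum(\theta_jy-\log(1+\theta_jy))$ is $o(y^2)$, hence $O(y)$, so
$\sum\theta_j<\infty$. Finally $\sum\log(1+\theta_jy)$ is $o(y)$, hence $O(\log y)$. So the number
$N\ge1$ of nonzero $\theta_j$ is finite, and $\Lambda(y)=P(y)+N\log y+O(1)$. The lower bound in
\eqref{J} now says that $N+l\le5/2$. This excludes $l=3$. If $l=1$, then $N=1$, and $\gamma=0$
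because $P$ is quadratic. Thus $\theta_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Every subsequence has a further subsequence along which $\theta$ converges, say to $\theta'$. Along
it, $(H-G)/\si$ converges in law to the continuous distribution $\cF_{\theta'}$, by Theorem 1 and
Lemma \ref{tails}. The convergence of types theorem and Lemma \ref{types} give all the claims, except
that each law occurs.

For this, let $\theta'$ be finitely supported with $\sum\theta_j'^3=1$. Given $m$, let
$\mu_j=L\theta_j'$, with $L>0$ chosen so that $4\sum\mu_j(1+\mu_j)=m$, and let $p_j=\mu_j/(1+2\mu_j)$.
By \eqref{ids}, this environment has $a=1/2$, and $\si\sim L\to\infty$ and $\theta\to\theta'$ as
$m\to\infty$. Such $\theta'$ are dense in $\Theta$, so a diagonal argument finishes the proof.
\end{proof}

\section{The random environment}

Constants may now depend on $F$ and $\alpha$. If $\alpha<\alpha_c$, the strong law gives some $y<1$
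such that, almost surely, $\cG'(y)>0$ for all large $m$. Also $a>p_1\to b$. So \eqref{hyp} eventually
holds, and $a$ stays away from $0$ and $1$. Since $a-p_j\le1$, we have $\si^3\ge a^2(1-a)^2m$. This
proves \eqref{quenched}. By Lemma \ref{tails} and \eqref{ids}, we also have
\begin{equation}\label{rough}
H=G+O_P(\si),\qquad \si^3\le(\mu_1+1)m,\qquad \mu_1^2\le m .
\end{equation}

Suppose now that $0<\alpha\le\alpha_c'$. Put
\[
x_j=b-p_j,\qquad w_j=p_j(1-p_j),\qquad w=b(1-b),\qquad z=a-b .
\]
For fixed $y\in(b,1]$ the limit of $\cG'(y)/m$ is positive, so $z\to0$ almost surely. Since
$\av{(b-p)^{-2}}<\infty$, we have $\sqrt n\,x_1\to\infty$ almost surely, and by the central limit
theorem
\begin{equation}\label{clt}
(\cG(b)-cm)/(\tau\sqrt n)\convd N(0,1).
\end{equation}

When $\alpha=\alpha_c'$, the quantity $S=-\cG'(b)=\sum w_jx_j^{-2}-m$ is a centered i.i.d.\ sum plus
$O(1)$. Since $\cG''\ge2\sum w_j$ on $(p_1,1]$, almost surely
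\begin{equation}\label{zS}
z=O(|S|/n),\qquad 0\le\cG(b)-G\le|S|\,|z| .
\end{equation}
By the Marcinkiewicz--Zygmund strong law,
\begin{equation}\label{MZ}
S=o(n^{2/\beta})\ \text{ almost surely, if }\av{(b-p)^{-\beta}}<\infty\text{ and }2<\beta<4 .
\end{equation}

\begin{proof}[Proof of Theorem 3]
(a) If the third moment is finite, then $n^{1/3}x_1\to\infty$ almost surely, while $z=o(n^{-1/3})$ by
\eqref{zS} and \eqref{MZ}. So $(a-p_j)/x_j\to1$ uniformly in $j$. The strong law gives the limit of
$\si^3/n$, and $\theta_1=O(n^{-1/3}x_1^{-1})\to0$. If the third moment is infinite, keep only the
terms with $x_j>\ve$ in $\si^3$, use $z\to0$, and let $\ve\to0$.

For the other parts, suppose that $F$ has index $\eta\in[2,3]$. Then $(x_j/t_n)_{j\ge1}$ converges in
law to $(\xi_j)_{j\ge1}$. Karamata's theorem [BGT] gives, for fixed $T$,
\begin{equation}\label{kar}
nt_n^k\av{(b-p)^{-k}1_{\{b-p>Tt_n\}}}\to\frac{\eta T^{\eta-k}}{k-\eta}\quad(k>\eta),\qquad
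nt_n^2U(Tt_n)\to\frac{\eta T^{\eta-2}}{\eta-2},
\end{equation}
where the last limit is $+\infty$ when $\eta=2$. Split $S$ according to whether $x_j\le Tt_n$, and
center both parts. By \eqref{kar} with $k=4$, the part of $t_n^2S$ with $x_j>Tt_n$ has limiting
variance $O(T^{\eta-4})$. For $\eta>2$ we let $T\to\infty$, and for $\eta=2$ we take $T=1$. This
gives, jointly with the convergence of the points,
\begin{equation}\label{S}
t_n^2S/w\convd Y\quad(\eta>2),\qquad\qquad t_n^2S/w=-(1+o_P(1))\,\ell_n\quad(\eta=2).
\end{equation}
Here $\ell_n=nt_n^2U(t_n)\to\infty$, and the limit $Y$ in \eqref{X} exists by martingale convergence.
Define the increasing function
\[
\Psi_n(y)=\sum_j\frac{w_j}{w}\Big((x_j/t_n)^{-2}-(x_j/t_n+y)^{-2}\Big),\qquad y>-x_1/t_n,
\]
and set it equal to $-\infty$ for smaller $y$. Then
\begin{equation}\label{Psi}
\cG'(b+t_ny)=-S+wt_n^{-2}\Psi_n(y),\qquad\text{so that}\qquad \Psi_n(z/t_n)=t_n^2S/w .
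\end{equation}

(b) For fixed $y\ne0$ the terms of $\Psi_n(y)$ have the same sign, and $\sum\xi_j^{-3}=\infty$. So
$\Psi_n(\pm y)\to\pm\infty$ in probability for each $y>0$. By \eqref{S} and \eqref{Psi}, $z/t_n\to0$
in probability. Hence $t_n\mu_1$ is tight. On the other hand $t_n\si\to\infty$ in probability, again
because $\sum\xi_j^{-3}=\infty$.

(c) By \eqref{kar} with $k=3$, the terms of $\Psi_n(y)$ with $x_j>Tt_n$ contribute
$O_P(T^{\eta-3})$, uniformly for bounded $y$. The same holds for $\sum(x_j/t_n+y)^{-3}$. So $\Psi_n$
converges, jointly with the points and with \eqref{S}, to
$\Psi(y)=\sum(\xi_j^{-2}-(\xi_j+y)^{-2})$. As $\sum\xi_j^{-3}<\infty=\sum\xi_j^{-2}$, the function
$\Psi$ is continuous on $(-\xi_1,\infty)$ and increases strictly from $-\infty$ to $\infty$. Thus $X$
is well defined, and $z/t_n\convd X$ jointly with the points. It follows that
$t_n\mu_j\convd w/(\xi_j+X)$ and $t_n^3\si^3\convd w^3\Sigma^3$, all jointly.

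(d) By \eqref{S} and \eqref{Psi}, $-x_1<z<0$ with probability tending to $1$. Since $\xi_1<\xi_2$,
\eqref{kar} shows that the terms with $j\ge2$ contribute $O_P(1)$ to $\Psi_n(y)$ and to
$\sum(x_j/t_n+y)^{-3}$, uniformly for $-x_1/t_n<y\le0$. So \eqref{Psi} forces
\begin{equation}\label{one}
t_n^2(x_1+z)^{-2}=(1+o_P(1))\,\ell_n .
\end{equation}
Consequently both $\si$ and $\mu_1$ equal $(1+o_P(1))\,w\sqrt{\ell_n}/t_n$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
(a) Fix $\ve\in(0,1)$ and let $y=b-(1-\ve)x_1$, so that $y-p_j\ge\ve x_j$. For fixed $t>0$, the terms
with $x_j\le t$ contribute at most $\ve^{-2}n(U(t)+o(1))$ to the sum in $\cG'(y)$. In the other terms
$(y-p_j)/x_j\to1$ uniformly. Letting $t\to0$, we see that $\cG'(y)/m$ and $\cG'(b)/m$ both tend to
$1-\alpha/\alpha_c'$ almost surely. By convexity,
\[
(1-\ve)\,x_1\,\cG'(y)\le\cG(b)-G\le x_1\,\cG'(b).
\]
So $\cG(b)-G\sim(1-\alpha/\alpha_c')mx_1$. By \eqref{rough} and \eqref{clt}, both $H-G$ and
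$\cG(b)-cm$ are $O_P(\sqrt n)$, which is $o_P(mx_1)$.

(b) We first show that $\si=o(\sqrt n)$ almost surely, for every $F$. In the identity
$\sum w_j(a-p_j)^{-2}=m$, the terms with $x_j>t$ sum to at least $m-nU(t)-o(n)$, because $z\to0$ and
$\alpha=\alpha_c'$. Letting $t\to0$ shows that the term $j=1$ is $o(n)$. So $\mu_1=o(\sqrt n)$, and
\eqref{rough} gives the claim. Therefore
\begin{equation}\label{HG}
H=\cG(b)-(\cG(b)-G)+o_P(\sqrt n),
\end{equation}
and in view of \eqref{clt} it remains to estimate $\cG(b)-G$.

If $\av{(b-p)^{-8/3}}<\infty$, this difference is $O(S^2/n)=o(\sqrt n)$, by \eqref{zS} and
\eqref{MZ}. That covers every index $\eta\ge3$. If $2<\eta<3$, the previous proof gives
$|S||z|=O_P(1/t_n)=o_P(\sqrt n)$. If $\eta=2$, then \eqref{one} gives $|z|=(1+o_P(1))x_1$ and
$\int_{z/t_n}^0|\Psi_n(y)|\,dy=O_P(\sqrt{\ell_n})$. Integrating \eqref{Psi}, we obtain
\[
\cG(b)-G=|S||z|+O_P(\sqrt{\ell_n}/t_n)=(1+o_P(1))\,w\,n\,U(t_n)\,x_1 .
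\]

(c) We use the known correspondence with geometric last passage percolation (cf.\ [Joh1]), and keep
the columns in their original i.i.d.\ order. Let $\ve_{l,j}$ be the matrix entries. We have
$H(l,j)=\max\{H(l,j-1),H(l-1,j)+\ve_{l,j}\}$, and $l-H(l,j)$ is nondecreasing in $l$. Let $T(i,j)$ be
the least $l$ with $l-H(l,j)\ge i$, so that $T(i,0)=i$ and $T(0,j)=0$. By the recursion, $T(i,j)$ is
the first $l\ge\max\{T(i,j-1),T(i-1,j)+1\}$ with $\ve_{l,j}=0$. These searches examine disjoint sets
of entries. So $L(i,j)=T(i,j)-i$ satisfies
\[
L(i,j)=\max\{L(i,j-1),L(i-1,j)\}+\om_{ij},
\]
where, given the environment, the $\om_{ij}$ are independent geometric variables with mean $r_j$ and
variance $r_j+r_j^2$. Also $\{H\le m-k\}=\{L(k,n)\le m-k\}$.

Fix $k$. For almost every environment, the invariance principle gives
\[
\frac{L(k,n)-\sum r_j}{\sqrt{n\av{r+r^2}}}\convd
\max_{0=s_0\le s_1\le\dots\le s_k=1}\ \sum_{i=1}^k\big(B_i(s_i)-B_i(s_{i-1})\big),
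\]
with independent standard Brownian motions $B_i$. The right side has the law of $\lambda_k$ ([Bar],
[GTW1]), which is continuous. So $P(H\le m-k\mid p_1,\dots,p_n)$ differs by $o(1)$ from the
distribution function of $\lambda_k$ at $(m-\sum r_j)/\sqrt{n\av{r+r^2}}$. Since $m=n\av r+O(1)$, this
point converges in law to $Z\sqrt{\Var(r)/\av{r+r^2}}$. Taking expectations completes the proof.
\end{proof}

\noindent{\bf Remark 1.} Theorems 1 and 2 put no restriction on $n/m$, and do not require the $p_j$
to stay away from $1$. They therefore apply to dependent environments, and when $b=1$, as long as
\eqref{hyp} holds and $\si\to\infty$.

\medskip
\noindent{\bf Remark 2.} At $\alpha=\alpha_c'$, the statements \eqref{quenched} and \eqref{HG} hold
for every $F$. We have not characterized, in terms of $F$ alone, all the distributions for which
$\cG(b)-G=o_P(\sqrt n)$. The conditions for the normal limit in Theorem 4(b) are only sufficient.

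\end{document}
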